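\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Sph}{\mathbb{S}}
\newcommand*{\one}{\mathbf{1}}

\begin{document}

\title{Cyclic suborbits in Knaster's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05D10, 52C99, 55M20}
\keywords{Knaster's problem, Euclidean Ramsey theory, cyclic group}

\begin{abstract}
We give a short proof of the theorem of Bukh and Karasev that Euclidean simplices and non-equatorial spherical triangles have the weak Knaster property. One separation argument places both kinds of sets in an orbit of a cyclic group of prime order, and then the Borsuk--Ulam theorem for that group suffices.
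\end{abstract}

\maketitle

\section{Introduction}

A continuous map from a sphere of large dimension to $\R^d$ takes equal values at two antipodal points, by the Borsuk--Ulam theorem, and at two points any prescribed distance apart, by a theorem of Hopf~\cite{hopf}. Knaster~\cite{knaster} proposed an extension to all finite configurations, with a specific dimension of the sphere. That dimension is too small even for real-valued functions~\cite{kashin_szarek}, but one may still ask whether \emph{some} dimension is enough for a given configuration. Bukh and Karasev~\cite[Theorem~3.10 and Corollary~4.2]{bukh_karasev} answered this question for simplices in Euclidean space and for non-equatorial triangles on the sphere. We prove their result in the following form.

\begin{theorem}\label{main}
Let $X$ be either
\begin{enumerate}
\item[(a)] an affinely independent subset of $\R^k$, or
\item[(b)] a three-point subset of $\Sph^2$ whose affine span misses the origin.
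\end{enumerate}
Let $p\ge p_0(X)$ be a prime, let $d\ge 1$, and let $n\ge d(p-1)+2p$. Then every continuous map $f\colon\R^n\to\R^d$ in case~\textup{(a)}, and every continuous map $f\colon\Sph^{n-1}\to\R^d$ in case~\textup{(b)}, is constant on an isometric copy of $X$.
\end{theorem}

The strategy of~\cite{bukh_karasev} comes from Euclidean Ramsey theory: first show that $X$ is a \emph{suborbit}, that is, a subset of an orbit of a finite group, and then make $f$ constant on a copy of the whole orbit. The groups used there are the $p$-tori $\Z_p^\alpha$. For simplices the first step follows Frankl and R\"odl~\cite{frankl_rodl}. One approximates an arbitrary set by a subset of a product of polygons, embeds almost regular simplices in bricks, and splits the given simplex into two factors of these two kinds. The later proof by Karamanlis~\cite{karamanlis} that simplices embed in products of regular polygons has the same three stages. Spherical triangles are treated in~\cite{bukh_karasev} separately, by describing the boundary of a convex body of triangles. The second step uses the connectivity of Stiefel manifolds and a Borsuk--Ulam theorem for $p$-tori.

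We keep the strategy, but work with a single cyclic group. Put $\zeta=e^{2\pi i/p}$, and let $\Z_p$ act on $\C^p$ through the generator
\[
\sigma(v_1,v_2,\dots,v_p)=(\zeta v_1,\zeta^2v_2,\dots,\zeta^pv_p).
\]
Theorem~\ref{main} follows at once from the next two statements.

\begin{theorem}\label{suborbits}
Let $X$ be as in Theorem~\ref{main}. For every sufficiently large integer $p$ there is $v\in\C^p$ such that $X$ is isometric to a subset of the orbit $\Z_pv$. In case~\textup{(b)} we can take $|v|=1$.
\end{theorem}

\begin{theorem}\label{orbits}
Let $p$ be an odd prime, $v\in\C^p$ and $n\ge d(p-1)+2p$. Every continuous map $f\colon\{x\in\R^n:|x|=|v|\}\to\R^d$ is constant on an isometric copy of $\Z_pv$.
\end{theorem}

Theorem~\ref{suborbits} strengthens the suborbit results \cite[Theorems~3.9 and~4.1(1)]{bukh_karasev} from $\Z_p^\alpha$ to $\Z_p$. Its proof has none of the three stages above: Farkas' lemma and Kronecker's theorem reduce it to a few lines of linear algebra in each case. Theorem~\ref{orbits} is the cyclic case of the auxiliary result \cite[Theorem~1.2]{bukh_karasev}. We have no need of the other cases, and we derive this one directly from the classical Borsuk--Ulam theorem for $\Z_p$.

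Several ingredients are borrowed. Adding squared distances by taking direct sums is standard in Euclidean Ramsey theory, and the resulting convexity is used for triangles in~\cite[Section~4]{bukh_karasev}. Lines are approximated by large circles in both~\cite{bukh_karasev} and~\cite{karamanlis}. The link between squared distances and semidefinite forms goes back to Schoenberg~\cite{schoenberg}. What we add is the passage to the dual problem, where no approximation error has to be corrected, and the use of Kronecker's theorem to make the group cyclic.

\section{Euclidean suborbits of cyclic groups}

Let $T\subset\C$ be the unit circle. For $z\in T^m$ we write $z^j=(z_1^j,\dots,z_m^j)$, and we put $\one=(1,\dots,1)$. The following lemma serves for both cases of Theorem~\ref{suborbits}.

\begin{lemma}\label{separation}
Let $F\colon T^m\to\R^s$ be continuous and let $\xi\in\R^s$. Suppose that $c=0$ is the only vector in $\R^s$ satisfying
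\begin{equation}\label{dual}
c\cdot\xi\le 0\le c\cdot F(z)\qquad\text{for all }z\in T^m.
\end{equation}
Then for every sufficiently large integer $p$ there are $\gamma\in T^m$ with $\gamma^p=\one$ and numbers $w_1,\dots,w_p\ge0$ such that $\xi=\sum_{j=1}^p w_jF(\gamma^j)$.
\end{lemma}

\begin{proof}
Take $g=(e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_m})$ with $1,\theta_1,\dots,\theta_m$ linearly independent over $\Q$. By Kronecker's theorem~\cite[Theorem~442]{hardy_wright} the powers $g,g^2,g^3,\dots$ are dense in $T^m$. Round each coordinate of $g$ to a nearest $p$th root of unity, and call the result $g_p$. Then $g_p^p=\one$, and $g_p\to g$ as $p\to\infty$.

Suppose that for infinitely many $p$ the vector $\xi$ is not a non-negative combination of $F(g_p),\dots,F(g_p^p)$. For each such $p$, Farkas' lemma gives a unit vector $c_p$ with
\[
c_p\cdot\xi<0\le c_p\cdot F(g_p^j)
\]
for $j=1,\dots,p$, and hence, by periodicity, for all $j\ge1$. Pass to a subsequence along which $c_p$ tends to a unit vector $c$. Taking the limit with $j$ fixed, we get $c\cdot\xi\le0\le c\cdot F(g^j)$ for every $j\ge1$. By density $c$ satisfies~\eqref{dual}, a contradiction.
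\end{proof}

For a tuple $X=(x_1,\dots,x_m)$ of points in a Euclidean space let
\[
D(X)=\bigl(|x_a-x_b|^2\bigr)_{a<b}\in\R^{\binom m2}.
\]
In particular, $D$ is defined on $T^m$ and on $\R^m$, whose elements are tuples of points in the plane and on the line. Let $\gamma=(\zeta^{t_1},\dots,\zeta^{t_m})$ and $w_1,\dots,w_p\ge0$, and put $v=(\sqrt{w_1},\dots,\sqrt{w_p})$. The $j$th coordinate of $\sigma^{t_a}v$ is $\sqrt{w_j}\,\gamma_a^j$, so
\begin{equation}\label{pythagoras}
D(\sigma^{t_1}v,\dots,\sigma^{t_m}v)=\sum_{j=1}^p w_jD(\gamma^j)
\qquad\text{and}\qquad |v|^2=\sum_{j=1}^p w_j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{suborbits} in case \textup{(a)}]
Let $X=(x_1,\dots,x_m)$. By~\eqref{pythagoras} it is enough to check the hypothesis of Lemma~\ref{separation} for $F=D$ and $\xi=D(X)$. Let $c=(c_{ab})_{a<b}$ satisfy~\eqref{dual}. The quadratic form
\[
Q(\eta)=\sum_{a<b}c_{ab}(\eta_a-\eta_b)^2
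=\lim_{\varepsilon\to0}\varepsilon^{-2}\,c\cdot D(e^{i\varepsilon\eta_1},\dots,e^{i\varepsilon\eta_m})
\]
on $\R^m$ is then positive semidefinite. Let $\one,y_1,\dots,y_k$ be the columns of the matrix with rows $(1,x_a)$. They span $\R^m$, because $X$ is affinely independent. We have $Q(\one)=0$ and
\[
Q(y_1)+\dots+Q(y_k)=c\cdot D(X)\le0,
\]
so $Q$ vanishes at every column. The zeros of a semidefinite form make up a linear subspace, and therefore $Q=0$. Since the coefficient of $\eta_a\eta_b$ in $Q$ is $-2c_{ab}$, we get $c=0$.
\end{proof}

\begin{remark}
The orbit $\Z_pv$ lies in a product of regular $p$-gons, so this also reproves the theorem of Karamanlis~\cite{karamanlis}. The compactness argument in Lemma~\ref{separation} gives no explicit value of $p_0(X)$; none is stated in~\cite{bukh_karasev} either.
\end{remark}

\section{Spherical suborbits of cyclic groups}

To keep the orbit on the unit sphere we need $\sum w_j=1$, and this only takes one more coordinate in $F$.

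\begin{proof}[Proof of Theorem~\ref{suborbits} in case \textup{(b)}]
Let $X=(x_1,x_2,x_3)$. Three points of a sphere are not collinear, and the plane through $X$ misses the origin, so $x_1,x_2,x_3$ are linearly independent. By~\eqref{pythagoras} it is enough to check the hypothesis of Lemma~\ref{separation} for $F(z)=(1,D(z))$ and $\xi=(1,D(X))$. Suppose that
\begin{equation}\label{dual-sphere}
c_0+c\cdot D(X)\le0\le c_0+c\cdot D(z)\qquad\text{for all }z\in T^3.
\end{equation}
If $c=0$, then also $c_0=0$, as required. Otherwise we may relabel the points so that $c_{13}\ne0$. Then $y=c_{13}x_1+c_{23}x_2\ne0$, and as a function of $x\in\Sph^2$,
\[
c\cdot D(x_1,x_2,x)=\mathrm{const}-2\,y\cdot x.
\]
This function attains its minimum only at $x=y/|y|$, which lies in the linear span of $x_1,x_2$ and so differs from $x_3$. The triple $(x_1,x_2,y/|y|)$ lies on a great circle, so it is isometric to some $z\in T^3$. Thus $c\cdot D(z)<c\cdot D(X)$, contrary to~\eqref{dual-sphere}.
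\end{proof}

\section{Knaster's problem for cyclic orbits}

The only topological fact that we use is the Borsuk--Ulam theorem for $\Z_p$; see~\cite{dold} or~\cite[Section~6.2]{matousek}.

\begin{theorem*}
Let $p$ be a prime and let $\Sph^{2M+1}$ be the unit sphere of $\C^{M+1}$. Every continuous map $h\colon\Sph^{2M+1}\to\C^M$ with $h(\zeta u)=\zeta h(u)$ has a zero.
\end{theorem*}

We recall the reason. Otherwise $h/|h|$ is a self-map of $\Sph^{2M+1}$ that is not onto, and so has Lefschetz number $1$. But it commutes with a free action of $\Z_p$, which forces its Lefschetz number to be divisible by $p$.

\begin{proof}[Proof of Theorem~\ref{orbits}]
Put $M=d(p-1)/2$. After restricting $f$ to a subspace, we may assume that $\R^n=\C^{M+p}$. For $u=(u_0,\dots,u_M)\in\Sph^{2M+1}$ consider the $p$ vectors
\[
(\underbrace{0,\dots,0}_{j-1},u_0^j,\dots,u_M^j,\underbrace{0,\dots,0}_{p-j})\in\C^{M+p},\qquad j=1,\dots,p.
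\]
Their first non-zero entries are in different positions, so they are linearly independent. The Gram--Schmidt process turns them into orthonormal vectors $e_1(u),\dots,e_p(u)$ that depend continuously on $u$. Replacing $u$ by $\zeta u$ multiplies the $j$th vector by $\zeta^j$, and therefore $e_j(\zeta u)=\zeta^je_j(u)$. Put $\Phi(u)=\sum_j v_je_j(u)$. For every $u$ the points
\[
\Phi(\zeta^tu)=\sum_{j=1}^p\zeta^{jt}v_je_j(u),\qquad t=0,\dots,p-1,
\]
have norm $|v|$ and form an isometric copy of $\Z_pv$.

It remains to find $u$ for which $f(\Phi(\zeta^tu))$ does not depend on $t$. That such a $u$ exists is classical (see~\cite{munkholm}), and here is a direct argument. The Fourier coefficients
\[
f_j(u)=\sum_{t=0}^{p-1}\zeta^{-jt}f(\Phi(\zeta^tu))\in\C^d,\qquad j=1,\dots,p-1,
\]
satisfy $f_j(\zeta u)=\zeta^jf_j(u)$. For each $j\le(p-1)/2$, raise the $d$ coordinates of $f_j$ to a positive integer power $j'$ with $jj'\equiv1\pmod p$. Together these $M$ functions form a continuous map $h\colon\Sph^{2M+1}\to\C^M$ with $h(\zeta u)=\zeta h(u)$. At a zero $u$ of $h$ we have $f_j(u)=0$ for $j\le(p-1)/2$. The remaining coefficients vanish too, since $f$ is real and so $f_{p-j}=\overline{f_j}$. By Fourier inversion, $f(\Phi(\zeta^tu))$ is independent of $t$.
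\end{proof}

\end{document}
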